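\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Im{\mathop{\rm Im}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\GL{\mathrm{GL}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\CP{\mathbb{CP}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\dbar{\overline{\partial}}

\begin{document}

\title[The graph of an almost complex structure]
{The graph of an almost complex structure and the
Demailly--Gaussier embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demailly and Gaussier proved that all compact almost complex manifolds of
a given dimension occur as real transversals to one algebraic distribution
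on one affine algebraic manifold. We give a one page proof of their
theorem. The manifold is placed in a Euclidean space, its almost complex
structure is extended by zero in the normal directions, and the graph of
the resulting matrix valued function is the required embedding. The
construction lowers the dimension of the universal space from $38n^2+8n$
to $10n^2+4n$, and a variant lowers it to $6n^2+4n$. We also show that our
distribution extends without singularities to a projective
compactification.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives a short proof of the universal embedding theorem of
Demailly and Gaussier \cite{DG}. Real manifolds and the data on them are
$\mathcal{C}^\infty$, and an almost complex manifold $(X,J)$ is said to
have dimension $n$ when $\dim_\RR X=2n$.

Let $Z$ be a complex algebraic manifold. An \emph{algebraic distribution}
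on $Z$ is an algebraic subbundle $\cD\subset TZ$. A \emph{real structure}
is an anti-holomorphic algebraic involution, and its fixed locus $Z^\RR$
is the \emph{real part} of~$Z$. A smooth embedding $f:X\hookrightarrow Z$
is \emph{transverse to $\cD$} if the $\RR$-linear map
\begin{equation}\label{eq-u}
u_x:T_xX\longrightarrow T_{f(x)}Z/\cD_{f(x)},\qquad
\xi\longmapsto f_*\xi \bmod \cD_{f(x)}
\end{equation}
is bijective for all $x\in X$. In that case $J_f$ denotes the unique
almost complex structure on $X$ that makes all the $u_x$ complex linear.

If $\cD$ is a foliation, then $J_f$ is integrable. Bogomolov \cite{Bog}
asked whether all compact complex manifolds arise in this way from
(possibly singular) algebraic foliations on projective manifolds. The
almost complex counterpart of this question has the following answer.

\begin{theorem}[Demailly--Gaussier {\cite[Theorem 1.2]{DG}}]
\label{thm-main}
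Let $n\ge 1$ and $k\ge 4n$ be integers. There is a complex affine
algebraic manifold $Z$ of dimension
$$N=2k+2\big(k^2+n(k-n)\big),$$
carrying a real structure and an algebraic distribution $\cD$ of
codimension $n$, with the following property. For each compact almost
complex manifold $(X,J)$ of dimension $n$, there is an embedding
$f:X\hookrightarrow Z$, transverse to $\cD$, such that $f(X)\subset Z^\RR$
and $J_f=J$.
\end{theorem}

The proof in \cite[Section 4]{DG} starts from an embedding of $X$ in
$\RR^k$ and extends $J$ to a field of complex structures on an ambient
vector space. This takes three steps. First the embedding is doubled,
through the diagonal of $X\times\overline X$, so that its normal bundle
acquires a complex structure. Next the eigenspaces of the extended
structure, and those of its normal part, are recorded in a quasi-projective
variety of pairs of flags. Finally that variety is made affine by removing
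a divisor without real points, found by means of a Pl\"ucker embedding.
The later accounts known to us follow the same route. Clemente \cite{Cle}
extends the construction to other ambient manifolds, still using a complex
structure on the normal bundle and pairs of flags. Shin \cite{Shin}
reviews it and applies $h$-principle techniques to it.

We keep the overall plan of \cite{DG}, which is to lift a Whitney
embedding to a space of linear data that carries a tautological
distribution. The change is that we extend $J$ \emph{by zero} in the
normal directions. These directions only have to disappear in $TZ/\cD$, and
for that they need no complex structure. All three steps above then become
unnecessary. The extended endomorphism is a real matrix $A$ lying in a
fixed conjugacy class, this class is already affine, and the theorem comes
down to the fact that $A$ acts as multiplication by $i$ on the cokernel of
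$A-iI$. Apart from elementary facts on algebraic varieties, we use only
the easy form of Whitney's theorem \cite{Wh36}: a manifold of real
dimension $d$ embeds in $\RR^m$ for every $m\ge 2d+1$. Tensor fields
satisfying $A^3+A=0$, as ours does, are classical under the name of
$f$-structures (Yano \cite{Yano}).

Section~\ref{sec-proof} contains the whole proof of
Theorem~\ref{thm-main}. The other two sections are complements. In the
introduction of \cite{DG} it is left open whether such embeddings can be
achieved with a distribution that stays non singular on a projective
compactification. In Section~\ref{sec-compact} we show that they can.

\begin{theorem}\label{thm-compact}
The manifold $Z$ of Section~\ref{sec-proof} is a Zariski open subset of a
projective manifold $\overline Z$ such that the real structure extends to
$\overline Z$, and $\cD$ extends to an algebraic subbundle of
$T\overline Z$.
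\end{theorem}

Our space $Z$ is not the one built in \cite{DG}, so we check in
Section~\ref{sec-torsion} that it has the further properties established
there. They concern the torsion operator
$\theta:\cD\times\cD\to TZ/\cD$, given by $\theta(v,v')=[v,v']\bmod\cD$,
and the map $\dbar f(\xi)=\frac12(f_*\xi+if_*J\xi)$.

\begin{proposition}\label{prop-torsion}
The embedding $f$ of Section~\ref{sec-proof} has the following properties.
\begin{itemize}
\item[\rm(i)] At every point, $\dbar f$ is injective and takes its values
in $\cD$.
\item[\rm(ii)] $J$ is integrable if and only if
$\theta(\dbar f(\xi),\dbar f(\xi'))=0$ for all $x\in X$ and
$\xi,\xi'\in T_xX$.
\item[\rm(iii)] For every $x\in X$ and every conjugate linear endomorphism
$\eta$ of $(T_xX,J_x)$, there is $\lambda\in\cD_{f(x)}$ such that
$\theta(\dbar f(\xi),\lambda)=u_x(\eta(\xi))$ for all $\xi\in T_xX$.
\end{itemize}
\end{proposition}

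Properties (i) and (ii) correspond to the weak version of Bogomolov's
conjecture in \cite[Theorem 1.6]{DG}, and (iii) is the versality condition
of \cite[Theorem 3.6 and Remark 4.1]{DG}. We do not address Bogomolov's
question itself, nor the symplectic variant \cite[Theorem 1.5]{DG}.

\section{Universal embedding spaces: proof of Theorem~\ref{thm-main}}
\label{sec-proof}

Put $m=2k$ and $r=2(k-n)(k-2n)\ge0$. Consider the affine algebraic set
$$
\cA=\big\{A\in M_m(\CC)\,;\ A^3+A=0,\ \ \tr A=0,\ \ \tr A^2=-2n\big\}.
$$
The first equation says that $A$ is diagonalizable with eigenvalues in
$\{i,-i,0\}$. The other two then say that $i$ and $-i$ both have
multiplicity $n$. Thus $\cA$ is the conjugacy class of
$\diag(iI_n,-iI_n,0_{m-2n})$. Being homogeneous under the connected group
$\GL_m(\CC)$, it is non singular and irreducible. The stabilizer is
$\GL_n\times\GL_n\times\GL_{m-2n}$, so
$$\dim\cA=m^2-2n^2-(m-2n)^2=4mn-6n^2.$$
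We set
$$Z=\CC^m\times\cA\times\CC^r.$$
This is an affine algebraic manifold of dimension $m+4mn-6n^2+r=N$; the
factor $\CC^r$ serves only to reach this exact value. The equations of
$\cA$ have real coefficients, so conjugation of all coordinates is a real
structure on $Z$. At a point $p=(z,A,w)$ we define
$$
\cD_p=\Im(A-iI)\times T_A\cA\times\CC^r\ \subset\
\CC^m\times T_A\cA\times\CC^r=T_pZ.
$$
Since $A-iI$ has constant rank $m-n$ on $\cA$, this is an algebraic
subbundle of codimension $n$, and projection to the first factor gives a
complex linear identification
\begin{equation}\label{eq-quotient}
T_pZ/\cD_p=\CC^m/\Im(A-iI).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
As $m\ge4n+1$, Whitney's theorem lets us regard $X$ as a submanifold of
$\RR^m$. Let $\pi_x$ be the orthogonal projection of $\RR^m$ onto $T_xX$,
and put $A_x=J_x\circ\pi_x$. This is a real $m\times m$ matrix depending
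smoothly on $x$. We have $A_x^2=-\pi_x$, hence $A_x^3=-A_x$ and
$\tr A_x^2=-2n$; also $\tr A_x=\tr J_x=0$. Therefore $A_x\in\cA$, and the
graph map
$$f:X\longrightarrow Z,\qquad f(x)=(x,A_x,0)$$
is an embedding with values in $Z^\RR$.

Fix $x\in X$, and write $[v]$ for the class of $v\in\CC^m$ in
$Q=\CC^m/\Im(A_x-iI)$. Under \eqref{eq-quotient}, the map \eqref{eq-u} is
$u_x:T_xX\to Q$, $\xi\mapsto[\xi]$. By the definition of $Q$ we have
$[A_xv]=i[v]$ for all $v$. In particular
$$
[J_x\xi]=i[\xi]\quad\text{for }\xi\in T_xX,\qquad\quad
[\nu]=0\quad\text{for }\nu\in(T_xX)^\perp\subset\RR^m.
$$
The first identity says that $u_x$ is complex linear on $(T_xX,J_x)$, so
its image is a complex subspace of $Q$. By the second, this image contains
the class of every vector of $\RR^m$, and is therefore all of $Q$. Both
spaces have complex dimension $n$, so $u_x$ is a complex linear
isomorphism. This means precisely that $f$ is transverse to $\cD$ and that
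$J_f=J$.
\end{proof}

\begin{remark}\label{rem-range}
Once $X\subset\RR^m$ is fixed, $A_x$ depends linearly on $J_x$. The
argument does not use compactness, and it works for any $r\ge0$ and any
$m$ such that $X$ embeds in $\RR^m$. The strong Whitney theorem
\cite{Wh44} embeds manifolds of real dimension $d\ge1$ in $\RR^{2d}$. With
it, Theorem~\ref{thm-main} holds for all $k\ge2n$, a range also considered
in \cite{Cle}. For $k=2n$ we get $r=0$ and $N=10n^2+4n$, to be compared
with $N=38n^2+8n$ for $k=4n$.
\end{remark}

\begin{remark}\label{rem-small}
One gets a smaller space by recording only the subspace $\Im(A_x-iI)$. For
this we use the standard description of Grassmannians by projectors (see
\cite[Section 3.4]{BCR}). The set
$$\cP=\{P\in M_m(\CC)\,;\ P^2=P,\ \tr P=n\}$$
is a closed conjugacy class of dimension $2n(m-n)$. Equip
$\CC^m\times\cP$ with the real structure $(z,P)\mapsto(\overline z,P^*)$,
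where $P^*$ is the conjugate transpose, and with the distribution
$\Ker P\times T_P\cP$. Let $P_x$ be the hermitian projector with kernel
$\Im(A_x-iI)$. Then $x\mapsto(x,P_x)$ is a smooth embedding into the real
part, and it gives the same quotient $Q$ and the same map $u_x$ as above.
It is therefore transverse and induces $J$. For $m=4n$, this affine
universal space has dimension $6n^2+4n$.
\end{remark}

\section{A non singular compactification: proof of
Theorem~\ref{thm-compact}}\label{sec-compact}

Let $Y$ be the set of quadruples $(z,K',K'',L)$, where $z\in\CP^m$ and
$K'$, $K''$, $L$ are complex subspaces of $T_z\CP^m$ of respective
dimensions $m-n$, $m-n$, $2n$. It is a fiber product of three Grassmannian
bundles over $\CP^m$, hence a projective manifold. We put
$\overline Z=Y\times\CP^r$. The conjugations of $\CP^m$ and $\CP^r$ induce
on $\overline Z$ the real structure
$$
(z,K',K'',L,w)\longmapsto
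\big(\overline z,\overline{K''},\overline{K'},\overline L,\overline w\big).
$$
The projection $\rho:\overline Z\to\CP^m$ is a submersion, so
$\overline\cD=(d\rho)^{-1}(K')$ is an algebraic subbundle of codimension
$n$ on the whole of $\overline Z$. It is the inverse image of the
classical contact distribution of the first Grassmannian bundle.

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
View $\CC^m$ and $\CC^r$ as the standard affine charts of $\CP^m$ and
$\CP^r$, and consider the morphism
$$
j:Z\to\overline Z,\qquad
j(z,A,w)=\big(z,\ \Im(A-iI),\ \Im(A+iI),\ \Im A,\ w\big).
$$
Let $\Omega\subset\overline Z$ be the Zariski open set on which
$z\in\CC^m$, $w\in\CC^r$, and the natural map
$$q:\CC^m\longrightarrow(\CC^m/K')\oplus(\CC^m/K'')\oplus(\CC^m/L)$$
is bijective. At the point $j(z,A,w)$, the three quotients are identified
with the eigenspaces of $A$ for $i$, $-i$, $0$, and $q$ is the eigenspace
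decomposition. Hence $j(Z)\subset\Omega$, and
$$A=q^{-1}\circ\diag(i,-i,0)\circ q.$$
Conversely, at any point of $\Omega$ this formula defines a matrix
$A\in\cA$, depending algebraically on the point, with $\Im(A-iI)=K'$,
$\Im(A+iI)=K''$ and $\Im A=L$. So $j$ is an isomorphism of $Z$ onto
$\Omega$. It carries $\cD$ to $\overline\cD$ by the definitions, and it
respects the real structures because $\Im(\overline A-\overline cI)$ is
the conjugate of $\Im(A-cI)$ for every $c\in\CC$.
\end{proof}

\section{Integrability and versality: proof of
Proposition~\ref{prop-torsion}}\label{sec-torsion}

For $A\in\cA$, the matrix $\Pi(A)=-\frac12(A^2+iA)$ is the projector onto
$\Ker(A-iI)$ along $\Im(A-iI)$. Hence $\cD$ is the kernel of the
$\CC^m$-valued holomorphic $1$-form $\alpha=\Pi(A)\,dz$, which induces an
injective map on each fiber of $TZ/\cD$. Cartan's formula for the exterior
derivative gives
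\begin{equation}\label{eq-cartan}
\alpha\big(\theta(v,v')\big)=-d\alpha(v,v')=-(d\Pi\wedge dz)(v,v'),
\qquad v,v'\in\cD_p.
\end{equation}
For $\xi\in T_xX$, put $\xi^{1,0}=\frac12(\xi-iJ\xi)$ and
$\xi^{0,1}=\frac12(\xi+iJ\xi)$, viewed in $T_xX\otimes\CC\subset\CC^m$. We
extend $f_*$ to a complex linear map $T_xX\otimes\CC\to T_{f(x)}Z$, so
that $\dbar f(\xi)=f_*\xi^{0,1}$. Since $\Pi(A_x)\xi=\xi^{1,0}$, we have
\begin{equation}\label{eq-pullback}
(f^*\alpha)(W)=\alpha(f_*W)=W^{1,0},\qquad W\in T_xX\otimes\CC.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-torsion}]
(i) The $\CC^m$-component of $\dbar f(\xi)$ is $\xi^{0,1}$, which vanishes
only for $\xi=0$. Moreover $\alpha(\dbar f(\xi))=0$ by
\eqref{eq-pullback}.

(ii) Let $V$, $W$ be vector fields of type $(0,1)$ on $X$. Both are
annihilated by $f^*\alpha$. So \eqref{eq-pullback}, Cartan's formula on
$X$ and \eqref{eq-cartan} give
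$$
[V,W]^{1,0}=(f^*\alpha)([V,W])=-d\alpha(f_*V,f_*W)
=\alpha\big(\theta(f_*V,f_*W)\big).
$$
(This is the formula of \cite[Proposition 5.1]{DG} in our setting.)
Integrability of $J$ means that the left hand side vanishes for all $V$
and $W$, and (ii) follows.

(iii) Put $A=A_x$, $h=2J_x\circ\eta$ and $B=h\circ\pi_x$. As $h$
anticommutes with $J_x$, we have $AB+BA=0$; also $A^2B=-B$. Hence $B$ is
the commutator $[\frac12AB,A]$ and is tangent to the conjugacy class $\cA$
at $A$. Thus $\lambda=(0,B,0)$ lies in $\cD_{f(x)}$. Now $dz(\lambda)=0$
and $d\Pi(\lambda)=-\frac12(AB+BA+iB)=-\frac i2B$, so \eqref{eq-cartan}
yields
$$
\alpha\big(\theta(\dbar f(\xi),\lambda)\big)
=-\tfrac i2\,B\,\xi^{0,1}=-\tfrac i2\,(h\xi)^{1,0}
=\big(-\tfrac12J_xh\xi\big)^{1,0}=\eta(\xi)^{1,0}.
$$
By \eqref{eq-pullback}, the last term is $\alpha(u_x(\eta(\xi)))$. Since
$\alpha$ is injective on $T_{f(x)}Z/\cD_{f(x)}$, this proves (iii).
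\end{proof}

\begin{thebibliography}{Whi44}

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, Berlin, 1998.

\bibitem[Bog96]{Bog}
F.~Bogomolov, \emph{Complex manifolds and algebraic foliations},
preprint RIMS-1084, Kyoto University, 1996.

\bibitem[Cle24]{Cle}
G.~Clemente, \emph{Geometry of universal embedding spaces for almost
complex manifolds}, Arch. Math. (Brno) \textbf{60} (2024), 35--60;
arXiv:1905.06016.

\bibitem[DG17]{DG}
J.-P.~Demailly and H.~Gaussier, \emph{Algebraic embeddings of smooth
almost complex structures}, J. Eur. Math. Soc. \textbf{19} (2017),
3391--3419; arXiv:1412.2899.

\bibitem[Shi21]{Shin}
T.~Shin, \emph{Directed immersions for complex structures},
C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 773--793;
arXiv:1903.10043.

\bibitem[Whi36]{Wh36}
H.~Whitney, \emph{Differentiable manifolds}, Ann. of Math. (2)
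\textbf{37} (1936), 645--680.

\bibitem[Whi44]{Wh44}
H.~Whitney, \emph{The self-intersections of a smooth $n$-manifold in
$2n$-space}, Ann. of Math. (2) \textbf{45} (1944), 220--246.

\bibitem[Yan63]{Yano}
K.~Yano, \emph{On a structure defined by a tensor field $f$ of type
$(1,1)$ satisfying $f^3+f=0$}, Tensor (N.S.) \textbf{14} (1963), 99--109.

\end{thebibliography}

\end{document}
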